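\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Subspace Embeddings with Kronecker Structure\\ from Restricted Isometries of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\xi$ be a Kronecker product of $d$ independent Rademacher vectors and let $D_\xi$ be the associated diagonal matrix. Bamberger, Krahmer and Ward showed that $\Phi D_\xi$ preserves the squared norm of a fixed vector up to a factor $1\pm\epsilon$, with probability $1-\eta$, if $\Phi$ has the restricted isometry property of order $2s^d$, $s\approx\log(1/\eta)$, with constant $C(d)\epsilon$. We show that $C(d)$ can be replaced by $10^{-4}$ for all $d$. Moreover, with the same constant, an entire $k$-dimensional subspace is preserved once the order is $2(s+d(k-1))s^{d-1}$, $s\approx\log(k/\eta)$. For fixed $d$ and $\eta$, this lowers the required order from $k^d$ to $k(\log k)^{d-1}$. A counterexample shows that our dependence on $k$ and $\eta$ is optimal, including the logarithms. We also give a lower bound on the number of rows that holds for every matrix $\Phi$.
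\end{abstract}

\section{Introduction}

A Johnson-Lindenstrauss (JL) embedding \cite{JL} is a random linear map into a space of low dimension that is likely to keep the length of any given vector nearly unchanged. Many applications in numerical linear algebra need this for all vectors of a subspace at once. For instance, a least squares problem with $k-1$ unknowns can be replaced by its compressed version as soon as the compression is nearly isometric on the span of the $k-1$ columns and the right hand side \cite{Sarlos}.

When the data have tensor structure, the embedding should be able to exploit it. The Kronecker fast JL transform, introduced by Battaglino, Ballard and Kolda \cite{BBK}, does so by multiplying the coordinates by a Kronecker product of random sign vectors and then applying a subsampled Kronecker product of Fourier or Hadamard matrices. An input $x^{(1)}\otimes\dots\otimes x^{(d)}$ can then be processed one factor at a time. The signs are strongly dependent, however, and the known general guarantees deteriorate quickly with the number $d$ of factors and with the dimension of the subspace.

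In this paper, we determine the order of the restricted isometry property that guarantees a subspace embedding after such a randomization of the column signs. We also show that the resulting distortion exceeds the restricted isometry constant by at most an absolute factor, however large $d$ is.

\subsection{Background and prior work}

A matrix $\Phi\in\R^{m\times N}$ has the $(K,\delta)$-restricted isometry property (RIP) if
\[
\left|\|\Phi x\|_2^2-\|x\|_2^2\right|\le\delta\|x\|_2^2
\]
for every $x$ with at most $K$ nonzero entries. We call $K$ the order. Following work on fast JL transforms \cite{AC,AL}, Krahmer and Ward \cite{KW} proved that the RIP of order $O(\log(1/\eta))$ with $\delta\le\epsilon/4$ implies
\begin{equation}\label{eq:jl}
\Prob\left(\left|\|\Phi D_\xi x\|_2^2-1\right|>\epsilon\right)\le\eta\qquad\text{for every unit vector }x,
\end{equation}
where $D_\xi$ is diagonal with independent random signs $\xi_1,\dots,\xi_N$.

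Now let $\xi=\xi^{(1)}\otimes\dots\otimes\xi^{(d)}$. Jin, Kolda and Ward \cite{JKW} obtained \eqref{eq:jl} for subsampled bounded orthonormal transforms with a number of rows that scales like $\log^{2d-1}(1/\eta)$. For Hadamard matrices, the exponent $d+1$ was reached in \cite{Ahle} and, for Kronecker vectors, in \cite{MB}. The closest predecessor of our result is the following theorem of Bamberger, Krahmer and Ward \cite[Theorem 2.3]{BKW}. Property \eqref{eq:jl} holds whenever, for an integer $s$,
\begin{equation}\label{eq:bkw}
\Phi\text{ has the }(2s^d,\delta)\text{-RIP},\qquad s\ge\log\tfrac1\eta+2,\qquad\delta\le C(d)\epsilon.
\end{equation}
They also showed that the exponent $d$ cannot be lowered.

This leaves two losses. First, the constant $C(d)$ is not specified, and the proof makes it at least exponentially small. That proof splits a quadratic form into $4^d$ parts, pays $5^d$ for decoupling, and applies Lata{\l}a's chaos estimate \cite{Latala}, which involves a further constant and a sum over the partitions of up to $2d$ axes.

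Second, \eqref{eq:bkw} passes poorly to subspaces of dimension $k$. A union bound over a net requires an order of about $(k+\log(1/\eta))^d$. Preserving instead the inner products within a basis, as in \cite{INRZ}, requires $\delta\lesssim\epsilon/k$ and leads to a number of rows quadratic in $k$. We are not aware of an earlier result for $d\ge2$ that derives a subspace embedding from the RIP of order nearly linear in $k$ with $\delta$ independent of $k$.

\subsection{Contributions of this work}

We remove both losses. Theorem \ref{thm:main} shows that $\Phi D_\xi$ embeds any given $k$-dimensional subspace with distortion $\epsilon$ and failure probability $\eta$ whenever
\[
\Phi\text{ has the }\left(2(s+d(k-1))s^{d-1},\delta\right)\text{-RIP},\qquad s\ge\max\left\{3,\log\tfrac k\eta\right\},\qquad\delta\le10^{-4}\epsilon.
\]
For $k=1$, this contains \eqref{eq:bkw} with $C(d)=10^{-4}$. If one accepts $\delta\le e^{-d}\epsilon/9$, then $\log\frac k\eta$ may be replaced by $\frac7d\log\frac k\eta$. The order is then at most $C^dK_*$, where $C$ is an absolute constant and
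\begin{equation}\label{eq:kstar}
K_*:=(k+\tau)\tau^{d-1},\qquad\tau:=1+\frac1d\log\frac k\eta.
\end{equation}

Conversely, we show that the order $144^{-d}(\delta/\epsilon)^2K_*$ does not suffice. Thus $K_*$ is the correct order for all $k$ and $\eta$, up to a factor exponential in $d$. For small $\eta$ and large ambient dimensions, we further show that no matrix $\Phi$ can work with fewer than $C^{-d}\epsilon^{-2}K_*$ rows. Subsampled Fourier and Hadamard matrices attain this number up to $C^d$ and logarithmic factors.

The main result is stated in Section \ref{sec:main}. Section \ref{sec:prelim} collects the tools and explains the idea, and Section \ref{sec:proofs} contains the complete proof. The lower bounds follow in Section \ref{sec:lower}, and Section \ref{sec:conclusions} discusses consequences and remaining questions.

\subsection{Related work}

A different model is the Khatri-Rao sketch, whose rows are independent Kronecker products. For $d=2$, Bujanovi\'c, Grubi\v{s}i\'c, Kressner and Lam \cite{BGKL} obtained subspace embeddings with a number of rows scaling like $k^{3/2}$. Beretta and Musco \cite{BM} recently proved that $2^{O(d)}\epsilon^{-2}k\log^{d+1}(k/(\epsilon\eta))$ rows suffice for every $d$. Sparse variants are studied in \cite{DHWZ}. The argument of \cite{BM}, like that of \cite{Tropp} for the randomized Hadamard transform, applies the matrix Chernoff inequality to randomly drawn rows. It is not available for a fixed matrix $\Phi$, where the signs are the only source of randomness.

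We study multiplication by a polynomial as an operator on Walsh coefficients of low degree. This point of view is familiar from Kikuchi matrices \cite{WEM} and from Fock space methods. In particular, Heidary \cite{Heidary} uses raising and lowering operators to bound trace moments of sparse embeddings, and his central estimate is additive in the dimension and the degree, as is our Lemma \ref{lem:lowering} for one axis. His estimate concerns a linear operator between Hilbert spaces. To bring in the RIP we need an $\ell_1$ estimate, with absolute values inside the sum. We obtain it from a regularized form of the matrix scaling of Tyler \cite{Tyler} and Forster \cite{Forster}. The use of a log-determinant term to stabilize such a minimization is borrowed from online learning, see for example \cite{ZAK}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $Id_n$ for the identity matrix, and $\|\cdot\|_{2\to2}$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. The relation $A\preceq A'$ means that $A'-A$ is positive semidefinite. Logarithms are natural.

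Throughout, $d\ge1$ and $N=n_1\cdots n_d$, and the coordinates of $\R^N$ are indexed by $\cI=[n_1]\times\dots\times[n_d]$. The vectors $\xi^{(l)}\in\{\pm1\}^{n_l}$, $l\in[d]$, are independent and uniformly distributed. Their Kronecker product $\xi$ has the entries $\xi_i=\xi^{(1)}_{i_1}\cdots\xi^{(d)}_{i_d}$, $i\in\cI$.

\section{Main result}\label{sec:main}

\begin{definition}
The distortion of a matrix $A$ on a subspace $V\subset\R^N$ is
\[
\Delta_V(A):=\sup_{x\in V,\ \|x\|_2=1}\left|\|Ax\|_2^2-1\right|.
\]
A random matrix $A$ is an $(\epsilon,\eta,k)$ oblivious subspace embedding (OSE) if $\Prob(\Delta_V(A)>\epsilon)\le\eta$ for every subspace $V$ of dimension $k$.
\end{definition}

\begin{remark}\label{rem:complex}
For $k=1$ this is the distributional JL property \eqref{eq:jl}. Complex matrices are covered by stacking their real and imaginary parts, which does not change $\|Ax\|_2$ for real $x$.
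\end{remark}

\begin{theorem}\label{thm:main}
Let $1\le k\le N$ and $s\ge3$ be integers, let $0<\epsilon,\eta<1$, and put
\[
K_s:=(s+d(k-1))\,s^{d-1}.
\]
If $\Phi\in\R^{m\times N}$ has the $(2K_s,\delta)$-RIP, then for every subspace $V\subset\R^N$ of dimension $k$,
\begin{equation}\label{eq:tail}
\Prob\left(\Delta_V(\Phi D_\xi)>\epsilon\right)\le k\left(\frac{9\delta}{\epsilon}\right)^{s/7}.
\end{equation}
In particular, $\Phi D_\xi$ is an $(\epsilon,\eta,k)$-OSE under either of the following conditions:
\begin{itemize}
\item[(i)] $s\ge\log\frac k\eta$ and $\delta\le10^{-4}\epsilon$;
\item[(ii)] $s\ge\frac7d\log\frac k\eta$ and $\delta\le\frac19e^{-d}\epsilon$.
\end{itemize}
\end{theorem}

Combining (ii) with the RIP estimate of Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR} gives the following statement. It includes the Kronecker fast JL transform, for which $\mu=1$.

\begin{corollary}\label{cor:bos}
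Let $F\in\mathbb{C}^{N\times N}$ be unitary with entries of modulus at most $\mu/\sqrt N$. Let $\Phi$ consist of $m$ independent uniformly chosen rows of $F$, multiplied by $\sqrt{N/m}$. Let $1\le k\le N$, $0<\epsilon,\eta,\nu<1$, and let $K_*$ be as in \eqref{eq:kstar}. There is an absolute constant $C$ such that if
\[
m\ge C^d\mu^2\epsilon^{-2}K_*\left[\log^2\left(\frac{\mu K_*}{\epsilon}\right)\log(eN)+\log\frac1\nu\right],
\]
then, with probability at least $1-\nu$ over the rows, $\Phi D_\xi$ is an $(\epsilon,\eta,k)$-OSE with respect to $\xi$ alone.
\end{corollary}

\begin{remark}
No tensor structure is assumed for $V$. To treat $p$ subspaces simultaneously, one replaces $\eta$ by $\eta/p$. The parameter $\nu$ is unaffected, since one good choice of rows serves all subspaces.
\end{remark}

\section{Preliminaries and proof overview}\label{sec:prelim}

Our main tool is the Walsh expansion. Let $\cF$ be the set of tuples $a=(a_1,\dots,a_d)$ of subsets $a_l\subset[n_l]$. The functions
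\[
\chi_a:=\prod_{l=1}^d\prod_{t\in a_l}\xi^{(l)}_t,\qquad a\in\cF,
\]
form an orthonormal basis for the real functions of $(\xi^{(1)},\dots,\xi^{(d)})$. For a vector-valued function $h$ of these signs, put $\hat h(a):=\E[\chi_ah]$ and $\|h\|_{L_2}^2:=\E\|h\|_2^2$. Parseval's identity reads
\[
\E\langle g,h\rangle=\sum_{a\in\cF}\langle\hat g(a),\hat h(a)\rangle.
\]
For $i\in\cI$, let $a\oplus i$ be the tuple of symmetric differences $a_l\triangle\{i_l\}$. Then
\begin{equation}\label{eq:shift}
\xi_i\chi_a=\chi_{a\oplus i}.
\end{equation}
Let $\cF^r$ be the set of $a\in\cF$ with $|a_l|\le r$ for every $l$. We say that $h$ has degree at most $r$ if $\hat h$ vanishes outside $\cF^r$. Note that this bounds the degree along each axis separately. By \eqref{eq:shift}, multiplication by $\xi_i$ raises the degree by at most one.

The RIP enters only through the following standard estimate, see Chapter 6 of \cite{FR} for the technique.

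\begin{lemma}\label{lem:rip}
Let $K\ge1$ be an integer, let $\Phi$ have the $(2K,\delta)$-RIP, and put $B:=\Phi^T\Phi-Id_N$. Then for all $y,z\in\R^N$,
\[
|\langle y,Bz\rangle|\le\delta\left(\|y\|_2+\frac{\|y\|_1}{\sqrt K}\right)\left(\|z\|_2+\frac{\|z\|_1}{\sqrt K}\right).
\]
\end{lemma}

\begin{proof}
Every principal submatrix of $B$ of size at most $2K$ has spectral norm at most $\delta$. Hence $|\langle y,Bz\rangle|\le\delta\|y\|_2\|z\|_2$ if $y$ and $z$ are $K$-sparse. In general, write $y=y^{(1)}+y^{(2)}+\cdots$, where $y^{(1)}$ keeps the $K$ entries of largest modulus, $y^{(2)}$ the next $K$, and so on. Then $\|y^{(t+1)}\|_2\le\|y^{(t)}\|_1/\sqrt K$, so that $\sum_t\|y^{(t)}\|_2\le\|y\|_2+\|y\|_1/\sqrt K$. Decompose $z$ likewise and sum over all pairs of blocks.
\end{proof}

The next result is needed only for Corollary \ref{cor:bos}.

\begin{theorem}[Special case of Theorem 1.1 in \cite{BDJR}]\label{thm:bdjr}
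There is an absolute constant $C_0$ with the following property. Let $\Phi$ be as in Corollary \ref{cor:bos}, $K\ge1$ and $0<\delta,\nu<1$. If
\[
m\ge C_0\mu^2\delta^{-2}K\left[\log^2\left(\frac{2\mu^2K}{\delta}\right)\log(eN)+\log\frac1\nu\right],
\]
then $\Phi$ has the $(K,\delta)$-RIP with probability at least $1-\nu$.
\end{theorem}

\subsection{Proof overview}\label{sec:overview}

Let the columns of $U\in\R^{N\times k}$ be an orthonormal basis of $V$. Denote the rows of $U$ by $u_i^T$, $i\in\cI$, so that $\sum_iu_iu_i^T=Id_k$. With $B=\Phi^T\Phi-Id_N$, the distortion $\Delta_V(\Phi D_\xi)$ is the spectral norm of the symmetric random matrix
\begin{equation}\label{eq:M}
M:=U^TD_\xi BD_\xi U=\sum_{i,i'\in\cI}B_{i,i'}\,\xi_i\xi_{i'}\,u_iu_{i'}^T.
\end{equation}
We will show that $\|Mh\|_{L_2}\le9\delta\|h\|_{L_2}$ for all $\R^k$-valued functions $h$ whose degree is at most a small multiple of $s$. Iterating this inequality from a constant function bounds a high moment of $M$.

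To this end, define the $\R^N$-valued function
\[
Lh:=D_\xi Uh.
\]
Since $D_\xi U$ has orthonormal columns, and by \eqref{eq:shift},
\begin{equation}\label{eq:L}
\|Lh\|_{L_2}=\|h\|_{L_2},\qquad\big(\widehat{Lh}(a)\big)_i=\langle u_i,\hat h(a\oplus i)\rangle.
\end{equation}
As $B$ is deterministic, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\E\langle g,Mh\rangle=\E\langle Lg,BLh\rangle=\sum_{a\in\cF}\big\langle\widehat{Lg}(a),B\,\widehat{Lh}(a)\big\rangle.
\end{equation}

The values of $Lh$ are in general far from sparse, so the RIP says little about them. Its Walsh coefficients behave much better. If $h$ is constant, each of them has at most one nonzero entry. For general $h$, Lemma \ref{lem:l1} shows that the coefficients of low degree have, in the mean square, the $\ell_1$ norms that $O(K_s)$-sparse vectors would have. We therefore apply Lemma \ref{lem:rip} to each term of \eqref{eq:parseval}.

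In contrast to \cite{BKW}, the quadratic form is neither split nor decoupled. The $\ell_2$ terms of Lemma \ref{lem:rip} are summed exactly by \eqref{eq:L}. All factors that depend on $d$ arise in the $\ell_1$ terms, where they are divided by the order of the RIP. This is why the loss in $\delta$ is an absolute constant.

The $\ell_1$ bound is a weighted Cauchy-Schwarz inequality. Weights built from the numbers $\|u_i\|_2^2$ would lead to an order of about $ks^d$. To reach $(k+s)s^{d-1}$, we use weights built from $u_i^TW_au_i$, where the matrix $W_a$ is adapted to $a$ and changes slowly with it.

\section{Main proofs}\label{sec:proofs}

\subsection{Lemma for positive semidefinite matrices}

We first construct the matrices that provide the weights. This step involves no tensor structure.

\begin{lemma}\label{lem:scaling}
Let $(A_i)_{i\in I}$ be a finite family of nonzero positive semidefinite $k\times k$ matrices and let $\lambda>0$. There are positive definite matrices $W_T$, $T\subset I$, such that
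\begin{itemize}
\item[(a)] $\tr W_T=\lambda k+|T|$,
\item[(b)] $\displaystyle\sum_{i\in T}\frac{A_i}{\tr(A_iW_T)}\preceq Id_k$,
\item[(c)] $W_{T'}\preceq2W_T$ whenever $T\subset T'$ and $|T'\setminus T|\le\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
On the open cone of positive definite matrices, consider
\[
f_T(W):=\tr W-\lambda\log\det W-\sum_{i\in T}\log\tr(A_iW).
\]
If $w_1\ge\dots\ge w_k>0$ are the eigenvalues of $W$, then $0<\tr(A_iW)\le w_1\tr A_i$, and so
\[
f_T(W)\ge\big(w_1-(\lambda+|T|)\log w_1\big)+\sum_{t=2}^k(w_t-\lambda\log w_t)-\sum_{i\in T}\log\tr A_i.
\]
For $c>0$, the function $w-c\log w$ is bounded below and tends to infinity as $w\to0$ or $w\to\infty$. Hence $f_T$ has compact sublevel sets and attains its minimum. Let $W_T$ be a minimizer. The gradient vanishes there, that is,
\begin{equation}\label{eq:stationary}
Id_k=\lambda W_T^{-1}+\sum_{i\in T}\frac{A_i}{\tr(A_iW_T)}.
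\end{equation}
This gives (b). Multiplying by $W_T$ and taking the trace gives (a).

For (c), abbreviate $W=W_T$, $W'=W_{T'}$, $\alpha_i=\tr(A_iW)$ and $\alpha_i'=\tr(A_iW')$. Equate the right hand sides of \eqref{eq:stationary} for $T$ and $T'$, multiply by $W'-W$, and take the trace. The result is
\begin{equation}\label{eq:stability}
\lambda\tr\left[\big(W^{-1}-(W')^{-1}\big)(W'-W)\right]+\sum_{i\in T}\frac{(\alpha_i'-\alpha_i)^2}{\alpha_i\alpha_i'}=\sum_{i\in T'\setminus T}\left(1-\frac{\alpha_i}{\alpha_i'}\right).
\end{equation}
Let $\rho_1\ge\dots\ge\rho_k>0$ be the eigenvalues of $W^{-1/2}W'W^{-1/2}$. Then $W'\preceq\rho_1W$, so we may assume $\rho_1>1$. The trace in \eqref{eq:stability} equals
\[
\sum_{t=1}^k\left(\rho_t+\frac1{\rho_t}-2\right)=\sum_{t=1}^k\frac{(\rho_t-1)^2}{\rho_t}\ge\frac{(\rho_1-1)^2}{\rho_1}.
\]
Since $\alpha_i'\le\rho_1\alpha_i$ and $|T'\setminus T|\le\lambda$, the right hand side of \eqref{eq:stability} is at most $\lambda(\rho_1-1)/\rho_1$. Thus $(\rho_1-1)^2\le\rho_1-1$, which means $\rho_1\le2$.
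\end{proof}

\subsection{Notation for partial indices}

For $J\subset[d]$, let $\cI_J:=\prod_{l\in J}[n_l]$. Let $\cF_J$ be the set of tuples $(a_l)_{l\in J}$ of subsets $a_l\subset[n_l]$, and let $\cF_J^r$ consist of those with $|a_l|\le r$ for all $l\in J$. For $a\in\cF_J$ and $i\in\cI_J$, define $a\oplus i$ as before, and put
\[
\In(a):=\prod_{l\in J}a_l\subset\cI_J,\qquad\Out(a):=\prod_{l\in J}([n_l]\setminus a_l)\subset\cI_J.
\]
For $J=\emptyset$, each of these sets has exactly one element, the empty tuple. The restrictions of $i\in\cI$ and $a\in\cF$ to the axes in $J$ are denoted by $i_J$ and $a_J$. If $S=[d]\setminus J$, we write $i=(i_S,i_J)$ and $a=(a_S,a_J)$.

\subsection{Bounding the $\ell_1$ norms of the Walsh coefficients}

By \eqref{eq:L}, we have to estimate sums of the terms $|\langle u_i,\hat h(a\oplus i)\rangle|$. The next lemma handles the axes on which $i_l\notin a_l$.

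\begin{lemma}\label{lem:lowering}
Let $J\subset[d]$, $j=|J|$, and let $r\ge1$ be an integer. Let $A_i$, $i\in\cI_J$, be positive semidefinite matrices with $\sum_iA_i=Id_k$. Then for all vectors $z_b\in\R^k$, $b\in\cF_J$,
\[
\sum_{a\in\cF_J^r}\Bigg(\sum_{i\in\Out(a)}\|A_i^{1/2}z_{a\oplus i}\|_2\Bigg)^2\le\gamma_j\sum_{b\in\cF_J}\|z_b\|_2^2,
\]
where $\gamma_j:=2\left[(r+1)^j+(k-1)j(r+1)^{j-1}\right]$.
\end{lemma}

\begin{proof}
For $j=0$ there is a single vector $z$, and the claim reads $\|z\|_2^2\le2\|z\|_2^2$. Let $j\ge1$. Apply Lemma \ref{lem:scaling} with
\[
I:=\{i\in\cI_J:A_i\ne0\},\qquad\lambda:=(r+1)^j-r^j\le j(r+1)^{j-1},
\]
and write $W_a:=W_{\In(a)\cap I}$ for $a\in\cF_J$.

Let $a\in\cF_J^r$ and $i\in\Out(a)$. Then $\In(a)\subset\In(a\oplus i)$, and the difference of these sets has
\[
\prod_{l\in J}(|a_l|+1)-\prod_{l\in J}|a_l|
\]
elements. This is a polynomial in the $|a_l|$ with nonnegative coefficients, so it is at most $\lambda$. Hence $W_{a\oplus i}\preceq2W_a$ by (c). Using $\sum_iA_i=Id_k$ and (a), we get
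\[
\sum_{i\in\Out(a)\cap I}\tr(A_iW_{a\oplus i})\le2\tr W_a\le2(\lambda k+r^j)=2\left[(r+1)^j+(k-1)\lambda\right]\le\gamma_j.
\]
The Cauchy-Schwarz inequality with these weights yields
\[
\Bigg(\sum_{i\in\Out(a)}\|A_i^{1/2}z_{a\oplus i}\|_2\Bigg)^2\le\gamma_j\sum_{i\in\Out(a)\cap I}\frac{z_{a\oplus i}^TA_iz_{a\oplus i}}{\tr(A_iW_{a\oplus i})}.
\]
Now sum over $a\in\cF_J^r$ and substitute $b=a\oplus i$. The map $(a,i)\mapsto(b,i)$ is injective, and $i\in\Out(a)$ implies $i\in\In(b)$. So the total is at most
\[
\gamma_j\sum_{b\in\cF_J}z_b^T\Bigg(\sum_{i\in\In(b)\cap I}\frac{A_i}{\tr(A_iW_b)}\Bigg)z_b\le\gamma_j\sum_{b\in\cF_J}\|z_b\|_2^2,
\]
where the last step is (b).
\end{proof}

We can now prove the central estimate. Here $U$ and $L$ are as in Section \ref{sec:overview}, and $K_s=(s+d(k-1))s^{d-1}$, which is increasing in $s$.

\begin{lemma}\label{lem:l1}
For every $\R^k$-valued function $h$ of the signs and every integer $r\ge1$,
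\begin{equation}\label{eq:l1}
\sum_{a\in\cF^r}\|\widehat{Lh}(a)\|_1^2\le4K_{4r+2}\|h\|_{L_2}^2.
\end{equation}
Moreover, for $\cA_1:=\{a\in\cF:|a_1|=\dots=|a_d|=1\}$,
\begin{equation}\label{eq:l1first}
\sum_{a\in\cA_1}\|\widehat{Lh}(a)\|_1^2\le2K_3\|h\|_{L_2}^2.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\cF$, we group the indices $i\in\cI$ according to the set $J=\{l:i_l\notin a_l\}$. With $S:=[d]\setminus J$, \eqref{eq:L} gives
\[
\|\widehat{Lh}(a)\|_1=\sum_{J\subset[d]}\sigma_J(a),\qquad\sigma_J(a):=\sum_{i_S\in\In(a_S)}\ \sum_{i_J\in\Out(a_J)}|\langle u_i,\hat h(a\oplus i)\rangle|.
\]
We claim that for each $J$, with $j=|J|$,
\begin{equation}\label{eq:sigma}
\sum_{a\in\cF^r}\sigma_J(a)^2\le\omega_J\|h\|_{L_2}^2,\qquad\omega_J:=r^{d-j}\gamma_j.
\end{equation}

For $a\in\cF^r$ we have $|\In(a_S)|\le r^{d-j}$, so the Cauchy-Schwarz inequality gives
\[
\sigma_J(a)^2\le r^{d-j}\sum_{i_S\in\In(a_S)}\Bigg(\sum_{i_J\in\Out(a_J)}\big|\langle u_{(i_S,i_J)},\hat h(a_S\oplus i_S,a_J\oplus i_J)\rangle\big|\Bigg)^2.
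\]
Sum over $a\in\cF^r$ and substitute $c=a_S\oplus i_S$. Since $(a_S,i_S)\mapsto(c,i_S)$ is injective and all terms are nonnegative,
\[
\sum_{a\in\cF^r}\sigma_J(a)^2\le r^{d-j}\sum_{c\in\cF_S}\ \sum_{a_J\in\cF_J^r}\ \sum_{i_S\in\cI_S}\Bigg(\sum_{i_J\in\Out(a_J)}\big|\langle u_{(i_S,i_J)},\hat h(c,a_J\oplus i_J)\rangle\big|\Bigg)^2.
\]
The argument of $\hat h$ no longer depends on $i_S$. Define
\[
A_{i_J}:=\sum_{i_S\in\cI_S}u_{(i_S,i_J)}u_{(i_S,i_J)}^T,\qquad i_J\in\cI_J.
\]
These matrices sum to $Id_k$, and $\sum_{i_S}\langle u_{(i_S,i_J)},z\rangle^2=\|A_{i_J}^{1/2}z\|_2^2$ for $z\in\R^k$. The triangle inequality in $\ell_2(\cI_S)$, followed by Lemma \ref{lem:lowering} for each fixed $c$, therefore yields
\begin{align*}
\sum_{a\in\cF^r}\sigma_J(a)^2&\le r^{d-j}\sum_{c\in\cF_S}\ \sum_{a_J\in\cF_J^r}\Bigg(\sum_{i_J\in\Out(a_J)}\big\|A_{i_J}^{1/2}\hat h(c,a_J\oplus i_J)\big\|_2\Bigg)^2\\
&\le r^{d-j}\gamma_j\sum_{c\in\cF_S}\sum_{b\in\cF_J}\|\hat h(c,b)\|_2^2=\omega_J\|h\|_{L_2}^2.
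\end{align*}
This proves \eqref{eq:sigma}.

By the binomial theorem and its derivative,
\begin{align*}
\sum_{J\subset[d]}\omega_J&=2\sum_{j=0}^d\binom djr^{d-j}\left[(r+1)^j+(k-1)j(r+1)^{j-1}\right]\\
&=2\left[(2r+1)^d+(k-1)d(2r+1)^{d-1}\right]=2K_{2r+1}.
\end{align*}
One more application of the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:combine}
\|\widehat{Lh}(a)\|_1^2\le2K_{2r+1}\sum_{J\subset[d]}\frac{\sigma_J(a)^2}{\omega_J}.
\end{equation}
Summing over $a\in\cF^r$ and using \eqref{eq:sigma}, we obtain the bound $2^{d+1}K_{2r+1}\|h\|_{L_2}^2$. This implies \eqref{eq:l1}, because
\[
2^dK_{2r+1}=\big(4r+2+2d(k-1)\big)(4r+2)^{d-1}\le2K_{4r+2}.
\]

For \eqref{eq:l1first}, take $r=1$. Let $h_J$ be the sum of the terms $\hat h(b)\chi_b$ with $|b_l|=2$ for $l\in J$ and $b_l=\emptyset$ for $l\notin J$. If $a\in\cA_1$, then $\sigma_J(a)$ involves only these coefficients. Applying \eqref{eq:sigma} to $h_J$ thus gives $\sum_{a\in\cA_1}\sigma_J(a)^2\le\omega_J\|h_J\|_{L_2}^2$. Different sets $J$ use disjoint sets of coefficients, so $\sum_J\|h_J\|_{L_2}^2\le\|h\|_{L_2}^2$. Summing \eqref{eq:combine} over $a\in\cA_1$ proves \eqref{eq:l1first}.
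\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $M$ be as in \eqref{eq:M}, and set
\[
q:=\max\left\{1,\left\lfloor\frac{s+2}{8}\right\rfloor\right\}.
\]

\subsubsection{Multiplication by $M$ on functions of low degree}

We show that
\begin{equation}\label{eq:step}
\|Mh\|_{L_2}\le9\delta\|h\|_{L_2}\qquad\text{for every }h\text{ of degree at most }2q-2.
\end{equation}
If $q=1$, put $\cA:=\cA_1$. In this case $h$ is constant, and $\widehat{Lh}$ vanishes outside $\cA$ by \eqref{eq:L}. If $q\ge2$, put $\cA:=\cF^{2q-1}$. Again $\widehat{Lh}$ vanishes outside $\cA$, and $4(2q-1)+2=8q-2\le s$. In both cases, Lemma \ref{lem:l1} shows that
\[
\sum_{a\in\cA}\|\widehat{Lf}(a)\|_1^2\le4K_s\|f\|_{L_2}^2
\]
for every $\R^k$-valued function $f$, whatever its degree. By the triangle inequality in $\ell_2(\cA)$, Parseval's identity and \eqref{eq:L},
\begin{equation}\label{eq:three}
\Bigg[\sum_{a\in\cA}\Bigg(\|\widehat{Lf}(a)\|_2+\frac{\|\widehat{Lf}(a)\|_1}{\sqrt{K_s}}\Bigg)^2\Bigg]^{1/2}\le\|f\|_{L_2}+2\|f\|_{L_2}=3\|f\|_{L_2}.
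\end{equation}

Let $g$ be arbitrary. Only the terms with $a\in\cA$ contribute to \eqref{eq:parseval}. We apply Lemma \ref{lem:rip} with $K=K_s$ to each of them, then the Cauchy-Schwarz inequality, and finally \eqref{eq:three} with $f=g$ and $f=h$. This gives
\begin{align*}
|\E\langle g,Mh\rangle|&\le\delta\sum_{a\in\cA}\Bigg(\|\widehat{Lg}(a)\|_2+\frac{\|\widehat{Lg}(a)\|_1}{\sqrt{K_s}}\Bigg)\Bigg(\|\widehat{Lh}(a)\|_2+\frac{\|\widehat{Lh}(a)\|_1}{\sqrt{K_s}}\Bigg)\\
&\le9\delta\|g\|_{L_2}\|h\|_{L_2}.
\end{align*}
The choice $g=Mh$ proves \eqref{eq:step}.

\subsubsection{Completing the proof}

Let $v\in\R^k$ be a fixed unit vector. By \eqref{eq:M}, the function $M^tv$ has degree at most $2t$. So \eqref{eq:step} applies for $t=0,\dots,q-1$ and gives $\|M^qv\|_{L_2}\le(9\delta)^q$. Summing the squares over an orthonormal basis and using the symmetry of $M$, we obtain
\[
\E\|M\|_{2\to2}^{2q}\le\E\|M^q\|_F^2\le k(9\delta)^{2q}.
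\]
By Markov's inequality,
\[
\Prob\left(\Delta_V(\Phi D_\xi)>\epsilon\right)\le k\left(\frac{9\delta}{\epsilon}\right)^{2q}.
\]
Since $s\le8q+5\le13q$, we have $2q\ge s/7$. This proves \eqref{eq:tail} if $9\delta\le\epsilon$, and otherwise \eqref{eq:tail} is trivial.

Under (i), $9\delta/\epsilon\le9\cdot10^{-4}<e^{-7}$, so the failure probability is at most $ke^{-s}\le\eta$. Under (ii), it is at most $ke^{-ds/7}\le\eta$. \qed

\subsection{Proof of Corollary \ref{cor:bos}}

Take $s=\lceil7\tau\rceil$ and $\delta=e^{-d}\epsilon/9$. Then (ii) holds and $7\le s\le8\tau$, so
\[
2K_s\le2(8\tau+dk)(8\tau)^{d-1}\le2d\,8^dK_*.
\]
As $\mu\ge1$ and $K_*\ge2$, it follows that $\log(4\mu^2K_s/\delta)\le C'd\log(\mu K_*/\epsilon)$ for an absolute constant $C'$. For large enough $C$, Theorem \ref{thm:bdjr} thus gives the $(2K_s,\delta)$-RIP with probability at least $1-\nu$. On this event, Theorem \ref{thm:main} and Remark \ref{rem:complex} apply. \qed

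\section{Lower bounds}\label{sec:lower}

We bound first the number of rows and then the order of the RIP. Both arguments start from the observation, used for Hadamard matrices in \cite[Section 5]{BKW}, that $\xi$ has few sign patterns on a product set. Call $a_1\times\dots\times a_d\subset\cI$ a $(k,r)$-box if $|a_1|=k+r$ and $|a_2|=\dots=|a_d|=r+1$.

\begin{lemma}\label{lem:box}
If $w\in\R^N$ is supported on a $(k,r)$-box, then there is a subspace $V$ of dimension $k$ with $\Prob(D_\xi w\in V)\ge2^{-dr}$.
\end{lemma}

\begin{proof}
Partition $a_1$ into $k-1$ singletons and one set $a_1'$ of size $r+1$. Split $w=w_1+\dots+w_k$ accordingly along the first axis, and let $V$ be a $k$-dimensional subspace containing $w_1,\dots,w_k$. With probability $2^{-dr}$, the vector $\xi^{(1)}$ is constant on $a_1'$ and each $\xi^{(l)}$, $l\ge2$, is constant on $a_l$. Then $D_\xi w=\pm w_1\pm\dots\pm w_k\in V$.
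\end{proof}

The following bound combines this with a comparison of rank and trace as in \cite{Alon}.

\begin{theorem}\label{thm:rows}
Let $k,r\ge1$ be integers, $0<\eta<2^{-dr}$ and $0<\epsilon\le\frac12$. Assume $n_1\ge k+r$ and $n_2,\dots,n_d\ge r+1$. If $\Phi\in\R^{m\times N}$ is any fixed matrix such that $\Phi D_\xi$ is an $(\epsilon,\eta,k)$-OSE, then
\[
m\ge\frac18\min\left\{N,\ \epsilon^{-2}(k+r-1)r^{d-1}\right\}.
\]
\end{theorem}

\begin{proof}
Put $G=\Phi^T\Phi$ and $B=G-Id_N$. Let $w$ be a unit vector supported on a $(k,r)$-box $T$, and take $V$ from Lemma \ref{lem:box}. Since $2^{-dr}>\eta$, some value of $\xi$ satisfies both $D_\xi w\in V$ and $\Delta_V(\Phi D_\xi)\le\epsilon$. As $D_\xi^2=Id_N$, this gives $|\|\Phi w\|_2^2-1|\le\epsilon$. Hence the principal submatrix $B_{T,T}$ satisfies
\[
\|B_{T,T}\|_{2\to2}\le\epsilon,\qquad\|B_{T,T}\|_F^2\le\epsilon^2|T|.
\]

Let $s_1,\dots,s_d$ be the side lengths of a $(k,r)$-box, and choose such a box $T$ uniformly at random. Any two indices, distinct or not, both lie in $T$ with probability at least $\prod_ls_l(s_l-1)/n_l^2$. Averaging the last inequality over $T$ therefore gives
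\[
\|B\|_F^2\le\frac{\epsilon^2N^2}{\prod_l(s_l-1)}=\frac{\epsilon^2N^2}{(k+r-1)r^{d-1}}.
\]

Every index lies in some box, so $\tr G\ge(1-\epsilon)N\ge N/2$. Since $G$ has rank at most $m$, we have $\|G\|_F^2\ge(\tr G)^2/m$. If $m\le N/8$, then $\tr G\ge4m$ and
\[
\|B\|_F^2\ge\frac{(\tr G)^2}{m}-2\tr G\ge\frac{(\tr G)^2}{2m}\ge\frac{N^2}{8m}.
\]
Comparing the two bounds proves the claim.
\end{proof}

Suppose that $\eta<\min\{2^{-d},1/k\}$, and let $r\ge1$ be the largest integer with $\eta<2^{-dr}$. Then $\tau\le1+2(r+1)\log2\le4r$, and so $(k+r-1)r^{d-1}\ge5^{-d}K_*$. In this range, for bounded $\mu$ and large $n_1,\dots,n_d$, Corollary \ref{cor:bos} is therefore optimal among all matrices up to $C^d$ and the logarithms in square brackets.

For the order of the RIP, we obtain a matching bound for all $k$ and $\eta$, with no logarithmic gap.

\begin{theorem}\label{thm:order}
Let $d,k\ge1$ and $0<\epsilon,\eta<1$. There are dimensions $n_1,\dots,n_d$ with $N\ge k$ and a matrix $\Phi\in\R^{N\times N}$ such that $\Phi D_\xi$ is not an $(\epsilon,\eta,k)$-OSE, although $\Phi$ has the $(K,\delta)$-RIP whenever
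\[
K\le144^{-d}\left(\frac\delta\epsilon\right)^2K_*.
\]
\end{theorem}

\begin{proof}
We will construct subspaces $Y,V\subset\R^N$ with $\dim V=k$ and a number $N_0\ge12^{-d}K_*$ such that
\begin{gather}
\|y\|_4^4\le\frac3{N_0}\|y\|_2^4\qquad\text{for all }y\in Y,\label{eq:flat}\\
\Prob\big(D_\xi y\in V\text{ for some nonzero }y\in Y\big)>\eta.\label{eq:hit}
\end{gather}
This suffices. Indeed, let $\Pi$ be the orthogonal projection onto $Y$, put $\theta:=\min\{1,2\epsilon\}>\epsilon$, and let $\Phi:=(Id_N-\theta\Pi)^{1/2}$. On the event in \eqref{eq:hit}, $\Delta_V(\Phi D_\xi)\ge\theta>\epsilon$. On the other hand, for a $K$-sparse unit vector $x$, H\"older's inequality and \eqref{eq:flat} give
\[
\left|\|\Phi x\|_2^2-1\right|=\theta\sup_{y\in Y,\ \|y\|_2=1}\langle x,y\rangle^2\le\theta\|x\|_{4/3}^2\sqrt{\frac3{N_0}}\le2\epsilon\sqrt{\frac{3K}{N_0}}.
\]
This is at most $\delta$ if $K\le(\delta/\epsilon)^2N_0/12$, which covers the stated range.

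\medskip\noindent
\emph{Case 1: $\tau>2k$.} Since $\log k\le k-1$, we have $\frac1d\log\frac1\eta\ge\tau-k>\tau/2$. Let $r$ be the largest integer with $2^{dr}<1/\eta$, so that $r+1>\tau/2$. Take $n_1=k+r$, $n_2=\dots=n_d=r+1$ and $N_0=N$, and let $Y$ be spanned by the all-ones vector. Then \eqref{eq:flat} is clear, Lemma \ref{lem:box} gives \eqref{eq:hit}, and $K_*\le\frac32\tau^d\le\frac32\,2^dN_0\le12^dN_0$.

\medskip\noindent
\emph{Case 2: $\tau\le2k$.} Let $R\in\{1,2,4,\dots\}$ be the largest power of two with $R^2\le k$, and let $r\ge0$ be the largest integer with $2^{dr}<R/\eta$. Take
\[
n_1=k,\qquad n_2=\dots=n_d=r+1,\qquad N_0=R^2(r+1)^{d-1}.
\]
We have $k\le4R^2$ and $2^{d(r+2)}\ge2R/\eta\ge\sqrt{k/\eta}$. Hence $\tau\le1+2(r+2)\le5(r+1)$, and
\[
K_*\le3k\tau^{d-1}\le12\cdot5^{d-1}N_0\le12^dN_0.
\]

We need $R$ vectors $\phi_z\in\{\pm1\}^{R^2}$ such that the entrywise product of any two or four distinct ones has sum zero. For $R=1$ there is no condition. Otherwise we use the standard construction from BCH codes \cite{ABI}. For $z$ in the field $\mathbb{F}_R$, put
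\[
\phi_z(v,w):=(-1)^{\mathrm{Tr}(zv+z^3w)},\qquad(v,w)\in\mathbb{F}_R^2,
\]
where $\mathrm{Tr}$ is the trace to $\mathbb{F}_2$. A product of vectors $\phi_{z_t}$ has sum zero unless $\sum_tz_t=\sum_tz_t^3=0$. This is impossible for two distinct elements. For four distinct elements it would give $\beta:=z_1+z_2=z_3+z_4\ne0$. Since $z_1^3+z_2^3=\beta^3+\beta z_1z_2$, it would also give $z_1z_2=z_3z_4$. Then a quadratic polynomial would have four distinct roots, which is impossible as well. We extend each $\phi_z$ by zeros to a vector in $\R^k$.

Let $Z$ be the set of Kronecker products of $d-1$ vectors from $\{\pm1\}^{r+1}$, each with first entry $1$. For $d=1$, this means $Z=\{1\}$. Up to a global sign, $\xi^{(2)}\otimes\dots\otimes\xi^{(d)}$ is uniformly distributed on $Z$, and $|Z|=2^{(d-1)r}$. Choose $\zeta_z\in Z$ for each of the $R$ values of $z$, so that $\min\{R,|Z|\}$ different elements occur. Define
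\[
Y:=\operatorname{span}\{\phi_z\otimes\zeta_z\}_z,\qquad V:=\{x\otimes\mathbf1\otimes\dots\otimes\mathbf1:x\in\R^k\},
\]
where $\mathbf1\in\R^{r+1}$ is the all-ones vector. With probability $\min\{1,R/|Z|\}>\eta$, we have $\xi^{(2)}\otimes\dots\otimes\xi^{(d)}=\pm\zeta_z$ for some $z$, and then $D_\xi(\phi_z\otimes\zeta_z)\in V$. This proves \eqref{eq:hit}.

Finally, let $y=\sum_zc_z\,\phi_z\otimes\zeta_z$. Fixing the last $d-1$ indices leaves a vector $y'=\sum_z\pm c_z\phi_z$. When we expand $\|y'\|_2^2$ and $\|y'\|_4^4$, only the terms whose indices $z$ pair up survive. Thus $\|y'\|_2^2=R^2\|c\|_2^2$ and $\|y'\|_4^4\le3R^2\|c\|_2^4$. Summing over the last $d-1$ indices gives $\|y\|_2^2=N_0\|c\|_2^2$ and $\|y\|_4^4\le3N_0\|c\|_2^4$, which is \eqref{eq:flat}.
\end{proof}

In particular, the factor $(\log k)^{d-1}$ in Theorem \ref{thm:main} is necessary even for $\eta=\frac12$.

\section{Conclusions and implications for oblivious sketching}\label{sec:conclusions}

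For fixed $d$ and a fixed ratio $\delta/\epsilon\le10^{-4}$, Theorems \ref{thm:main} and \ref{thm:order} show that the order of the RIP needed to guarantee that $\Phi D_\xi$ is an $(\epsilon,\eta,k)$-OSE is
\[
\Theta\left(\left(k+\log\frac1\eta\right)\left(1+\log\frac k\eta\right)^{d-1}\right).
\]
The first factor is what \cite{KW} and a net argument give for independent signs. Each further Kronecker factor costs exactly one logarithm. For $d=2$, the case used in the recursive sketch of \cite{Ahle}, the order is $2s(s+2k-2)$ with $s\approx\log(k/\eta)$, whereas the net argument based on \eqref{eq:bkw} is quadratic in $k$.

For the Kronecker fast JL transform with fixed $d$, Corollary \ref{cor:bos} gives a number of rows nearly linear in $k$. The rows can be drawn once and reused, and only the $n_1+\dots+n_d$ signs need to be independent of the subspace. We do not claim fewer rows than the Khatri-Rao sketch of \cite{BM} at constant failure probability, since our count has an additional factor $\log N$ there. The logarithms in square brackets in Corollary \ref{cor:bos} come entirely from Theorem \ref{thm:bdjr}, so better RIP estimates carry over directly. For example, for $\mu=1$, fixed distortion and sampling without replacement, the recent estimate of Burstein, Iosevich and Krause \cite{BIK} saves one of them.

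Two questions about the dependence on $d$ remain open. We do not know whether the absolute constant in condition (i) of Theorem \ref{thm:main} can be combined with the smaller value of $s$ in condition (ii). We also have not determined the best base $C$ in the factor $C^d$ that separates our upper and lower bounds.

\end{document}
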